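# Short proofs of the smoothed bounds for minimum-mean cycle canceling and the network simplex method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornelissen and Manthey proved smoothed upper and lower bounds for minimum-mean cycle canceling, and a smoothed lower bound for the network simplex method. We give short, self-contained proofs of all these bounds. The upper bound follows from looking at the last cycle canceled. Both cycle-canceling lower bounds follow from one network and one inequality. The simplex bound follows from counting the slopes of a convex function, without tracing any pivots. The arguments also give stronger results. In particular, the upper bound drops from $O(mn^2\log n\log\phi)$ to $O(mn\log(n\phi))$, which is tight for $n^3\le\phi\le 2^{m/n}$.

## 1. Introduction

### The model

A network is a simple directed graph without antiparallel edges, with positive (possibly infinite) capacities and with node budgets. The edge costs are independent random variables in $[0,1]$. An adversary chooses their densities, subject to an upper bound $\phi\ge1$.

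An *arc* is an edge or its reverse, and reversing an edge negates its cost $c$. An arc is *residual* if more flow can be pushed along it, and *saturated* otherwise. All cycles are simple. The proofs rely on two textbook facts:

- A feasible flow is optimal if and only if it has no negative residual cycle.
- A digraph without negative cycles has node potentials that make all reduced costs nonnegative. Potentials do not change the cost of any cycle.

*Minimum-mean cycle canceling* (MMCC) starts from a feasible flow. While there is a negative residual cycle, it pushes as much flow as possible around one of minimum mean cost.

The *network simplex method* (NS) maintains a *basis*: a feasible flow and a spanning tree such that every non-tree edge is empty or full. Each non-tree edge thus has one residual arc, which we call a *candidate*. The reduced cost of a candidate is the cost of the cycle it closes with the tree. As in [1], we use Dantzig's rule: a candidate of most negative reduced cost enters, flow is pushed around its cycle, and a blocking edge leaves. A pivot is *non-degenerate* if it changes the flow.

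### Known results

Cornelissen and Manthey [1] proved three statements, which together form their main result.

- **(a)** On networks with $n$ nodes and $m$ edges, MMCC takes $O(mn^2\log n\log\phi)$ iterations in expectation. (Here $\log\phi$ is read as at least 1.)
- **(b)** MMCC can need $\Omega(m\log\phi)$ iterations for every $\phi\le2^n$, and $\Omega(mn)$ iterations for some $\phi=\Theta(n^2)$.
- **(c)** NS can need $\Omega(m\min\{n,\phi\}\,\phi)$ non-degenerate pivots with probability 1, for every $\phi\le2^n$.

In all lower bounds, theirs and ours, $n\le m\le n^2$. An *instance* is a network with $\Theta(n)$ nodes and $\Theta(m)$ edges, together with cost densities and a fixed starting flow or basis.

I know of no later simplification or improvement of (a)–(c). In the worst case MMCC takes $\Theta(m^2n)$ iterations [6, 8] and NS takes exponentially many [9]. For the successive shortest path algorithm (SSP), Brunsch et al. [2] proved the smoothed bounds $O(mn\phi)$ and $\Omega(m\min\{n,\phi\}\,\phi)$.

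### Results

**Theorem A.** *On a network with $n$ nodes and $m$ edges, and from any starting flow, MMCC takes at most $mn(\ln(2mn\phi)+2)$ iterations in expectation.*

**Theorem B.** *Let $1\le r\le n$ and $1\le k\le m$ be integers, and let $\phi\ge288r^2\exp(2k/r)$. There is an instance on which MMCC takes at least $2km$ iterations, for every realization of the costs.*

**Theorem C.** *Let $2\le\phi\le2^n$. There is an instance on which, with probability 1, NS needs at least $\frac14m(n\phi)^{1-2/\phi}$ non-degenerate pivots, however ties are broken.*

Theorem A improves (a) by a factor of order at least $n$. Theorem B contains both parts of (b), and shows that Theorem A is tight for $n^3\le\phi\le2^{m/n}$. Theorem C implies (c), and improves it to $\Omega(mn\phi)$ once $\phi\ge\log_2n$. Bounded $\phi$ is covered by a trivial example in Section 3.

### What is simpler, and what is borrowed

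The comparisons refer to the arXiv version of [1].

**(a)** The proof in [1] is already short. It quotes a convergence theorem and takes a union bound over $(n+1)!$ cycles. We apply probability to a single cycle, so there is no cycle counting and no factorial estimate. We also include the convergence proof, which is due to Goldberg and Tarjan [6].

Our Lemma 2 uses the threshold argument of the isolation lemma [7]. Versions for integer flows appear in [5] and, with the same probability bound, in [3]. Applying it to the last canceled cycle removes any need for integrality or for a unique optimum.

**(b)** The proof in [1] uses two networks and eight comparison lemmas. We keep its idea of pushing flow back and forth across $m$ unit edges, but need only one network and one inequality.

**(c)** This is the largest saving. The proof in [1] imports a three-stage network and its analysis from [2]. It then lists the pivots, choosing the leaving edges and omitting the comparisons of reduced costs. We keep the first two stages, a bipartite core and a doubling gadget that is also found in [4] and descends from [9]. We replace the third stage by subdividing edges, and we replace the list of pivots by one invariant. That invariant expresses the classical connection between Dantzig's rule and shortest augmenting paths [9, 10].

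No result from these papers is used without proof.

## 2. Proof of Theorem A

Let MMCC take $T$ iterations, and let $-\varepsilon_i$ be the mean cost of the $i$-th canceled cycle. Then $0<\varepsilon_i\le1$.

**Lemma 1** (Goldberg–Tarjan). *Whenever the indices are at most $T$, we have $\varepsilon_{i+1}\le\varepsilon_i$ and $\varepsilon_{i+m}\le(1-1/n)\varepsilon_i$.*

*Proof.* Before iteration $i$, adding $\varepsilon_i$ to the cost of every residual arc would leave no negative cycle. So we can fix potentials under which all residual arcs have reduced cost at least $-\varepsilon_i$.

Call an iteration *pure* if all arcs of its cycle have negative reduced cost. A pure iteration removes a negative residual arc and creates only positive ones, so it preserves the bound $-\varepsilon_i$. Iteration $i$ is pure, since all its arcs have reduced cost exactly $-\varepsilon_i$. Hence $\varepsilon_{i+1}\le\varepsilon_i$.

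At most $m$ arcs are negative, so one of the iterations $i,\dots,i+m$ is not pure. The cycle of the first such iteration has at most $n$ arcs, one of them nonnegative and none below $-\varepsilon_i$. Its mean is therefore at least $-(1-1/n)\varepsilon_i$, and monotonicity finishes the proof. ∎

**Lemma 2.** *If $T\ge1$, let $-\Delta$ be the total cost of the last canceled cycle. Then $\Pr[T\ge1\text{ and }\Delta\le x]\le2m\phi x$ for all $x>0$.*

*Proof.* For each of the $2m$ arcs $a$, keep the costs of all other edges fixed. Let $\tau_a$ be the supremum of the real values of $c(a)$ for which some optimal flow saturates $a$. Then $\tau_a$ is independent of $c(a)$, so
$$\Pr\bigl[\tau_a-x\le c(a)\le\tau_a\bigr]\le\phi x .$$

The last iteration saturates some arc $a$ of its cycle and produces an optimal flow $f$. Thus $c(a)\le\tau_a$. Now raise $c(a)$ by more than $\Delta$. The flow $f$ is still cheapest among the flows that saturate $a$, because their costs all change equally. But the last cycle now has positive cost, so the flow preceding $f$ is cheaper than $f$. Hence no optimal flow saturates $a$, and $\tau_a\le c(a)+\Delta$.

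So if $\Delta\le x$, the displayed event occurs for one of the $2m$ arcs. ∎

If $T>jm$, Lemma 1 gives $\Delta\le n\varepsilon_T\le n\exp(-j/n)$. With $A=2mn\phi$, Lemma 2 now yields
$$\mathbb E[T]\le m\sum_{j\ge0}\Pr[T>jm]\le m\Bigl(1+\int_0^\infty\min\{1,A\exp(-y/n)\}\,dy\Bigr)=m(1+n\ln A+n).$$
This proves Theorem A, and with it (a). ∎

## 3. Conventions for the lower bounds

From now on we multiply all costs by $\phi$, which affects neither algorithm. We may then draw each cost uniformly from any open interval of length 1 in $[0,\phi]$. **Unless stated otherwise, an edge has infinite capacity and cost uniform in $(0,1)$.**

A *bundle* from $s$ to $t$ has two new sets $U$ and $W$ of $n$ nodes each. Its *outer edges* are $s\to u$ and $w\to t$, for all $u\in U$ and $w\in W$. It also has a prescribed number of *middle edges* from $U$ to $W$, placed arbitrarily. The *unit bundle* has $m$ middle edges, each of capacity 1.

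**Bounded $\phi$.** In this case (c) and the first part of (b) claim only $\Omega(m)$ steps. Take a unit bundle and identify $s$ with $t$. Set all budgets to zero, and start with all middle edges full and with the outer edges as the tree. The optimal flow is zero. Every negative cycle contains a unit edge and visits $s$ at most once, so each step lowers the total flow on the middle edges by at most 1. Both algorithms therefore need $m$ steps that change the flow. This holds for every $\phi\ge1$.

## 4. Proof of Theorem B

### The network

Put $\ell=12r$ and $g_j=2\ell^2(1+12/\ell)^j$ for $0\le j\le2k$. The hypothesis gives $g_{2k}\le\phi$. Join two nodes $s$ and $t$ by three otherwise disjoint *branches*.

- The *counter* is a unit bundle from $s$ to $t$.
- Each of two *drivers* is a path of $\ell-3$ edges followed by a bundle with $k$ middle edges. One driver runs from $t$ to $s$ and has middle edges $e_2,e_4,\dots,e_{2k}$. The other runs from $s$ to $t$ and has middle edges $e_1,e_3,\dots,e_{2k-1}$.

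The edge $e_j$ has capacity $m$ and cost in $(-g_j,-g_j+1)$. All budgets are zero, and we start from the zero flow.

As in [1], the negative costs are only notation. To fit the model, reverse each $e_j$, negate its cost, let it start full, and adjust the budgets accordingly. The residual network is unchanged.

### The run

We claim that MMCC fills $e_{2k},e_{2k-1},\dots,e_1$ in this order, one unit per iteration. This takes $2km$ iterations.

Suppose inductively that the flow is integral, that $e_i$ is full for $i>j$ and empty for $i<j$, and that $e_j$ carries $y<m$ units. Call a residual cycle *good* if it uses $e_j$ forward and uses no other $e_i$. A good cycle must cross the counter, so canceling it moves exactly one unit. It suffices to show that the next cycle canceled is good.

Define the *gain* of a path or cycle by counting $+g_i$ for each forward use of an $e_i$ and $-g_i$ for each backward use. The *rate* of a cycle is its gain divided by its length. The mean cost of a cycle differs from the negative of its rate by at most 1.

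*Some good cycle has rate $g_j/(\ell+3)$.* By flow conservation, the counter carries $y<m$ units if $j$ is even and $m-y>0$ units if $j$ is odd. In either case it has a residual path of three arcs that closes the $\ell$-edge route through $e_j$.

*Every cycle that is not good has rate at most $(g_j+g_{j-1})/(2\ell)$.* An edge $e_i$ can be used forward only if $i\le j$, and backward only if $i\ge j$. A cycle inside one branch uses equally many middle edges in each direction, so its gain is at most 0.

Every other cycle consists of two passages between $s$ and $t$, through different branches. A passage through a driver has at least $\ell$ arcs. If it uses $p$ middle edges backward, it uses at most $p+1$ forward, so its gain is at most $g_j+p\,g_{j-1}-p\,g_j$. Hence its gain is at most $g_{j-1}$, unless its only middle arc is $e_j$ forward. So a cycle that is not good has rate at most $g_{j-1}/\ell$ if it uses one driver, and at most $(g_j+g_{j-1})/(2\ell)$ if it uses both.

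Finally, since $\ell\ge12$ and $g_{j-1}\ge2\ell^2$,
$$\frac{g_j}{\ell+3}-\frac{g_j+g_{j-1}}{2\ell}=\frac{(6-36/\ell)\,g_{j-1}}{2\ell(\ell+3)}\ge\frac{3\ell}{\ell+3}>2 .$$
So every minimum-mean cycle is good and negative. This proves Theorem B. ∎

### Consequences

- For $288\exp(2)\le\phi\le2^n$, take $r=1$ and $k=\lfloor\frac12\ln(\phi/288)\rfloor\le n$. This gives $\Omega(m\log\phi)$ iterations. Section 3 covers smaller $\phi$.
- For $\phi=2200n^2$, take $r=k=n$. This gives $2mn$ iterations and completes (b).
- For $n^3\le\phi\le2^{m/n}$ and large $n$, take $r=n$ and $k=\lfloor\frac n2\ln(\phi/(288n^2))\rfloor\le m$. This gives $\Omega(mn\log\phi)$ iterations, matching Theorem A.

## 5. Proof of Theorem C

Let $H$ be a network with a source $s$ that no edge enters and a sink $t$ that no edge leaves. Let $C(v)$ be the minimum cost of an $s$–$t$ flow of value $v$. Say that $H$ has *type $(N,h)$* if its maximum flow value is the integer $N$ and $C$ is linear on each interval $[i-1,i]$, with slopes
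$$0<p_1<p_2<\dots<p_N<h .$$

The unit bundle has type $(m,3)$ with probability 1, since its slopes are the sorted costs of its $m$ three-edge paths.

Lemma 3 doubles the number of slopes. Lemma 4 shows that NS pays one pivot for each slope.

**Lemma 3.** *Let $H$ have type $(N,h)$. Add a new source $s'$ and a new sink $t'$. Add edges $s'\to s$ and $t\to t'$ of costs $\alpha,\beta\in(0,1)$, and paths from $s'$ to $t$ and from $s$ to $t'$ of costs $\xi,\eta\ge h+1$. Give all new edges capacity $N$. The resulting network has type $(2N,\xi+\eta)$.*

*Proof.* A flow has value $v\le2N$. If it sends $x$ and $y$ units along the two new paths, its least possible cost is
$$\alpha(v-x)+\beta(v-y)+\xi x+\eta y+C(v-x-y).$$
This increases with $x$ and with $y$, since $\xi-\alpha$ and $\eta-\beta$ exceed every slope of $C$. The capacities force $x,y\ge\max\{0,v-N\}$. Equality in both is feasible, and hence optimal. The new slopes are therefore
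$$\alpha+\beta+p_1<\dots<\alpha+\beta+p_N<\xi+\eta-p_N<\dots<\xi+\eta-p_1 .\qquad∎$$

To run NS on a network $H$ of type $(N,h)$, add a new $s$–$t$ path $Q$ of infinite capacity and cost $L\ge h$. Require $N+1$ units to be sent from $s$ to $t$. Call a basis *$\lambda$-optimal* if no candidate would have negative reduced cost if $Q$ cost $\lambda$ instead of $L$.

**Lemma 4.** *From a $0$-optimal basis with all flow on $Q$, NS needs at least $N$ non-degenerate pivots.*

*Proof.* The path $Q$ always carries at least one unit, so it stays in the tree. The cycle of a candidate $a$ avoids $Q$, follows it forward, or follows it backward. If $Q$ costs $\lambda$, the reduced cost of $a$ accordingly has the form
$$\rho_a,\qquad\rho_a+\lambda,\qquad\text{or}\qquad\rho_a-\lambda,$$
where $\rho_a$ does not depend on $\lambda$.

Suppose the basis before a pivot is $\lambda$-optimal for some $\lambda\le L$. At the true cost $L$, only candidates of the third form can be negative. Dantzig's rule therefore picks one of these with smallest $\rho_a$. Put $\lambda'=\rho_a$, so that $\lambda\le\lambda'<L$.

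The basis is then $\lambda'$-optimal, and at $\lambda'$ the entering arc has reduced cost zero. So the pivot changes no reduced cost at $\lambda'$, and the leaving edge has reduced cost zero there. Hence the new basis is also $\lambda'$-optimal. By induction, *every pivot joins two bases that are $\lambda'$-optimal for a common $\lambda'$.*

Let $v$ be the amount of flow through $H$. Its values before and after the pivot both minimize $C(v)-\lambda'v$. The slopes of $C$ are distinct, so these two values differ by at most 1. Initially $v=0$, and an optimal flow has $v=N$ because $L>p_N$. So at least $N$ pivots change the flow. ∎

### The network

Put $\theta=\phi/(\phi-1)\le2$. An *$x$-path* consists of $q=\lceil x/(\phi-1)\rceil$ edges with costs in $(x/q,\,x/q+1)\subseteq[0,\phi]$. Its total cost lies between $x$ and $x+q\le\theta x+1$.

Put $h_i=7(2\theta)^i-4$, so that $h_0=3$ and $2(\theta(h_i+1)+1)\le h_{i+1}$. Let $H_0$ be the unit bundle. Obtain $H_{i+1}$ from $H_i$ by Lemma 3, using two $(h_i+1)$-paths. By induction, $H_i$ has type $(2^im,h_i)$ with probability 1.

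Let $k$ be the largest integer with $(2\theta)^k\le n\phi$. Our network is $H_k$, with an $h_k$-path as $Q$. Since $k\le\log_2(n\phi)\le2n$, the number of nodes and edges added to the bundle is
$$O\Bigl(k+1+\frac1\phi\sum_{i\le k}(2\theta)^i\Bigr)=O(n).$$

### The starting basis

Send all flow along $Q$. Put every edge in the tree except the middle edges of the bundle and the last edge of each path added by Lemma 3. This choice does not depend on the costs.

The tree consists of $Q$, an out-tree from the source, and an in-tree to the sink. Every non-tree edge leads from the out-tree to the in-tree. So the cycle of each candidate is a directed source–sink path of $H_k$ followed by $Q$ backward. All costs are positive, so the basis is $0$-optimal.

### The count

By Lemma 4, NS needs $2^km$ non-degenerate pivots. Convexity gives $4^{-z}\le1-z$ on $[0,\frac12]$, so $\theta\le2^{2/\phi}$ and $\theta^k\le(n\phi)^{2/\phi}$. The choice of $k$ gives $(2\theta)^k\ge n\phi/4$. Therefore
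$$2^k\ge\tfrac14(n\phi)^{1-2/\phi},$$
which proves Theorem C. ∎

To deduce (c), let $M=\min\{n,\phi\}$. Since $\phi^{4/\phi}<5$,
$$(n\phi)^{1-2/\phi}\ge(M\phi)^{1-2/\phi}\ge M\phi\cdot\phi^{-4/\phi}\ge M\phi/5 .$$
Section 3 covers $\phi<2$. If $\phi\ge\log_2n$, then $(n\phi)^{2/\phi}=O(1)$ and the bound becomes $\Omega(mn\phi)$.

## 6. A further consequence

This section is not needed for (a)–(c). If probability $\frac12$ suffices, the same construction gives $\Omega(mn\phi)$ even in the average case $\phi=1$.

**Proposition 5.** *For $1\le\phi\le2^n$, there is an instance on which NS needs at least $mn\phi/2$ non-degenerate pivots with probability at least $\frac12$. The same holds for the number of augmentations of SSP.*

*Proof.* For an integer $x\ge1$, take a path of $q=\lceil x/(\phi-\frac12)\rceil\le2x$ edges with costs in $(x/q-\frac12,\,x/q+\frac12)\subseteq[0,\phi]$. Its cost has mean $x$ and variance $q/12\le x/6$. Put
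$$D=78,\qquad d_i=D(3/2)^i,\qquad h_i=13D\,2^i-12d_i,\qquad x_i=\lceil h_i+1+d_i\rceil .$$
Then $x_i\le h_i+2d_i\le13D\,2^i$.

Repeat the construction of Section 5 with $k=\lfloor\log_2(n\phi)\rfloor$. Use paths of mean $x_i$ to build $H_{i+1}$, and a path of mean $x_k$ as $Q$. Again only $O(n)$ nodes and edges are added.

By Chebyshev's inequality, the probability that some path of mean $x_i$ deviates from its mean by more than $d_i$ is at most
$$\sum_{i\ge0}\frac{2x_i}{6d_i^2}\le\frac{13}{3D}\sum_{i\ge0}(8/9)^i=\frac12 .$$
Otherwise each such path has cost in $[h_i+1,\,h_i+3d_i]$. Since $h_0\ge3$ and $2(h_i+3d_i)=h_{i+1}$, Lemma 3 shows that $H_k$ has type $(2^km,h_k)$. Lemma 4 then gives $2^km\ge mn\phi/2$ non-degenerate pivots.

SSP maintains a minimum-cost flow of the current value, so each of its augmentations stays on one linear piece of $C$. It therefore needs $2^km$ augmentations to reach a maximum flow in $H_k$. ∎

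Thus the $O(mn\phi)$ bound of [2] for SSP, shown there to be tight for $\phi=\Omega(n)$, is tight throughout $1\le\phi\le2^n$.

## References

1. K. Cornelissen and B. Manthey. Smoothed analysis of the minimum-mean cycle canceling algorithm and the network simplex algorithm. *J. Graph Algorithms Appl.* 24(3):397–421, 2020. arXiv:1504.08251.
2. T. Brunsch, K. Cornelissen, B. Manthey, H. Röglin and C. Rösner. Smoothed analysis of the successive shortest path algorithm. *SIAM J. Comput.* 44(6), 2015. arXiv:1501.05493.
3. T. Brunsch, K. Cornelissen, B. Manthey and H. Röglin. Smoothed analysis of belief propagation for minimum-cost flow and matching. arXiv:1211.3299.
4. Y. Disser and M. Skutella. The simplex algorithm is NP-mighty. *ACM Trans. Algorithms* 15(1), 2018. arXiv:1311.5935.
5. D. Gamarnik, D. Shah and Y. Wei. Belief propagation for min-cost network flow: convergence and correctness. *Oper. Res.* 60(2), 2012. arXiv:1004.1586.
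6. A. V. Goldberg and R. E. Tarjan. Finding minimum-cost circulations by canceling negative cycles. *J. ACM* 36(4):873–886, 1989.
7. K. Mulmuley, U. V. Vazirani and V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7:105–113, 1987.
8. T. Radzik and A. V. Goldberg. Tight bounds on the number of minimum-mean cycle cancellations and related results. *Algorithmica* 11:226–242, 1994.
9. N. Zadeh. A bad network problem for the simplex method and other minimum cost flow algorithms. *Math. Programming* 5:255–266, 1973.
10. N. Zadeh. Near-equivalence of network flow algorithms. Technical report, Department of Operations Research, Stanford University, 1979.
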